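# On Identification via Degraded Broadcast Channels and Channels with Correlated Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine two identification capacities under the maximum-error criterion. The first is the capacity region of the degraded broadcast channel (BC). The second is the capacity of a channel whose encoder and decoder observe correlated memoryless sources. In both settings it is optimal to establish common randomness and then send a short tag. For the BC, the converse was previously available only for codes whose error probabilities decay at a prescribed polynomial speed. Our converses hold whenever the sum of the error probabilities stays bounded away from one. The proofs use random sampling as a converse tool. We show that the output distribution of a channel can be recovered from its values on a system of nested bins, whose total size has a single-letter bound. As a consequence, the maximum-error and average-error identification regions of the binary symmetric BC differ.

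## I. Introduction

In many networks, a receiver has no need to learn which message was sent. A sleeping sensor asks only whether it is being paged, and a controller asks only whether one particular alarm was raised. Such receivers often share a transmitter, or hold measurements that are correlated with the transmitter's. This paper finds the fundamental limits in these two situations.

Identification (ID) was introduced by Ahlswede and Dueck [2], who showed that the number of messages can grow doubly exponentially in the blocklength. In [3] they built ID codes from shared randomness and a short tag. Han and Verdú [4] proved a strong converse by approximating output distributions, and Steinberg [5] developed this approach further. Its basic step replaces an input distribution by about $2^{nI(X;Y)}$ samples. On a BC, this bounds each rate separately, but does not show how one receiver's rate limits the other's.

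ID via BCs was studied by Verboven and van der Meulen [6]. For the degraded BC, Bilik and Steinberg [7] gave inner and outer bounds, and Oohama [8] gave a converse bound. Ahlswede [9] characterized the region of a general BC under the additional requirement that the error probabilities decay at a prescribed polynomial speed. Bracher and Lapidoth [10] found the region under a different criterion, in which each receiver's errors are averaged over the other receiver's message. They noted that the maximum-error region remained unknown.

ID with correlated observations was considered by Ahlswede and Balakirsky [11]. Ahlswede and Csiszár [12] found the common randomness capacity of this model, which is a lower bound on its ID capacity; see also [13]. We know of no matching converse for general sources when the errors are only required to vanish.

Our construction resembles the multiple binning of Dikstein, Permuter and Steinberg [1], who studied message transmission over degraded BCs with cooperating decoders. Their code consists of nested bins. A bin number sent over the cooperation link lets the weak decoder work with $2^{nI(U;Z)}$ words in place of the whole codebook. We use nested bins to describe a *probability distribution* at the weak decoder. We cut the block into sub-blocks, draw bins for each, and record the distribution only on the resulting $2^{nI(U;Z)}$ or so words. Different ID messages must produce different records.

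This gives converses for both problems, with no assumption on how fast the errors decay. The direct parts are known, and we include their short proofs. For BCs that are not degraded we obtain an outer bound, but we do not determine the capacity region.

Section II defines the problems and Section III states the results. Section IV compares the two error criteria. Section V contains the proofs.

## II. Notation and Problem Definition

All alphabets are finite, logarithms are to base 2, and $h$ is the binary entropy function. For a function $F$ on a finite set, $\|F\|_1=\sum_z|F(z)|$. A memoryless BC $P_{Y,Z|X}$ has marginals $W=P_{Y|X}$ and $V=P_{Z|X}$. A measure $Q$ on $\mathcal X^n$ induces the output measures $QW^n$ and $QV^n$.

The BC is *degraded* if $V$ is a cascade of $W$ and another channel. The errors below depend only on $W$ and $V$, so in that case we may assume that $X-Y-Z$ is a Markov chain.

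A message set *of rate* $R$ has $\lceil 2^{2^{nR}}\rceil$ elements if $R>0$, and one element if $R=0$.

**Definition 1.** An $(R_Z,R_Y,n)$ ID code for the BC consists of message sets of rates $R_Z$ and $R_Y$, a distribution $Q_{m_Z,m_Y}$ on $\mathcal X^n$ for each message pair, and acceptance sets $\mathcal D_{m_Y}\subseteq\mathcal Y^n$ and $\mathcal D'_{m_Z}\subseteq\mathcal Z^n$. The error at Decoder Y is
$$\lambda_Y=\max_{m_Z,m_Y}Q_{m_Z,m_Y}W^n(\mathcal D_{m_Y}^c)+\max_{m_Z,\;m_Y\ne m_Y'}Q_{m_Z,m_Y}W^n(\mathcal D_{m_Y'}).$$
The error $\lambda_Z$ is defined symmetrically, and $P_e^{(n)}=\lambda_Y+\lambda_Z$.

**Definition 2.** Let $(S^n,T^n)$ be i.i.d. according to $P_{S,T}$. The encoder observes $S^n$. The decoder observes $T^n$ and the output of a memoryless channel $P_{Z|X}$, whose noise is independent of the sources. An $(R,n)$ ID code consists of a message set of rate $R$, stochastic encoders $Q_m(x^n|s^n)$, and acceptance sets $\mathcal D_m\subseteq\mathcal T^n\times\mathcal Z^n$. Its error is
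$$P_e^{(n)}=\max_m\Pr(\mathcal D_m^c\mid m)+\max_{m\ne m'}\Pr(\mathcal D_{m'}\mid m).$$

**Definition 3.** Rates are *achievable* if some sequence of codes with these rates has $P_e^{(n)}\to0$. The ID capacity region is the closure of the set of achievable rate pairs. The ID capacity is the supremum of the achievable rates.

## III. Main Results and Insights

### A. ID Capacity Region of the Degraded BC

**Theorem 1.** *The ID capacity region of a degraded BC is the closure of the set of pairs $(R_Z,R_Y)$ that satisfy*
$$R_Z\le I(U;Z),\qquad R_Y\le I(U;Z)+I(X;Y|U)\tag{1}$$
*for some distribution $P_{U,X}P_{Y,Z|X}$. Outside this region, every sequence of codes has $\liminf P_e^{(n)}\ge1$.*

The proof is given in Sections V-B and V-C. The encoder sends two random keys by superposition coding. Decoder Z learns the first key, and Decoder Y learns both. The first key serves both decoders, so $I(U;Z)$ appears in both bounds.

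The difficulty in the converse is that an ID code need not convey any key. Neither decoder recovers a message, so the usual choice of $U$, which contains the weak user's message, is unavailable.

**Remark 1.** For an arbitrary BC, the same converse shows that the ID capacity region lies in the closure of the set of pairs with
$$R_Z\le I(U;Z),\qquad R_Y\le\min\{I(X;Y),\ I(U;Z)+I(X;Y,Z|U)\}\tag{2}$$
for some $P_{U,X}$.

### B. ID Capacity with Correlated Observations

**Theorem 2.** *Suppose that $P_{Z|X}$ has Shannon capacity $C>0$. The ID capacity in the setting of Definition 2 is*
$$C_{\rm ID}=\max\{I(U;T)+C:\ U-S-T,\ \ I(U;S)-I(U;T)\le C\}.\tag{3}$$
*At any larger rate, every sequence of codes has $\liminf P_e^{(n)}\ge1$.*

The proof is given in Sections V-D and V-E. The channel plays the part of the cooperation link in [1]. It carries a bin number, and the decoder uses its own observation to search within that bin.

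### C. Describing Output Distributions by Nested Bins

Both converses rest on one approximation theorem. Fix any BC $P_{Y,Z|X}$, and let $X^n\sim Q$. Call $Q$ *$(R,\epsilon)$-simple* if $I(U;Z)\le R$ for every distribution $P_{U,X}P_{Y,Z|X}$ such that
$$P_X=\frac1n\sum_{i=1}^nP_{X_i},\qquad H(Y|Z,U)\ge\frac1nH(Y^n|Z^n)-\epsilon.\tag{4}$$

**Theorem 3.** *Let $R\ge0$ and $\epsilon>0$. For all large $n$ there is a set $\mathcal M_n$ of measures on $\mathcal Z^n$, with*
$$\log|\mathcal M_n|\le2^{n(R+\epsilon)},$$
*that has the following property. If $Q(\cdot|\mathcal A)$ is $(R,\epsilon)$-simple for every set $\mathcal A$ with $Q(\mathcal A)\ge1/n$, then $\|QV^n-M\|_1\le3/n$ for some $M\in\mathcal M_n$.*

The proof is given in Section V-A. Its idea is as follows. We split the coordinates into a bounded number of sub-blocks. Given the outputs outside a sub-block, the inputs inside it are nearly independent. The output distribution along that sub-block is therefore a product distribution, or "cloud", times a correction of low degree. A bin just large enough to meet the cloud many times identifies both factors.

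We then rebuild the whole distribution one sub-block at a time. The bin sizes multiply to about $2^{nI(U;Z)}$, where $U$ is essentially the output outside the sub-block.

## IV. Does the Error Criterion Matter?

For message transmission over a BC, the maximum-error and average-error capacity regions coincide. For ID, Bracher and Lapidoth [10] showed that the average-error region is the union over $P_X$ of the rectangles
$$R_Z\le I(X;Z),\qquad R_Y\le I(X;Y).$$

**Corollary 4.** *The maximum-error ID capacity region can be strictly smaller than the average-error region.*

### A. The Special Case of the Binary Symmetric BC

Let $W$ and $V$ be binary symmetric channels with crossover probabilities $p_1<p_2<1/2$. Write $a*b=a(1-b)+b(1-a)$. The transmission capacity region [19, Sec. 5.4] consists of the pairs bounded by
$$\big(1-h(\alpha*p_2),\ h(\alpha*p_1)-h(p_1)\big),\qquad \alpha\in[0,1/2].$$
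Hence (1) becomes
$$R_Z\le1-h(\alpha*p_2),\qquad R_Y\le1-h(\alpha*p_2)+h(\alpha*p_1)-h(p_1).$$
If $R_Z=1-h(p_2)$, then $\alpha=0$, and so $R_Y\le1-h(p_2)$. The average-error region contains the point $(1-h(p_2),\,1-h(p_1))$. This proves the corollary. ∎

In this example, when the weak decoder identifies at its full capacity, the strong decoder gains nothing from its better channel.

## V. Proofs

Throughout, $r=\lceil n^{2/3}\rceil$ and $\zeta=e^{-n^{1/3}}$. Two sequences are *near* if their Hamming distance is at most $r$.

We use the blowing-up lemma [18]. Let $P$ be a product distribution on $n$ coordinates, let $\mathcal E$ be a set, and put $r_0=\sqrt{(n/2)\ln(1/P(\mathcal E))}$. If $r\ge r_0$, the probability of being near no point of $\mathcal E$ is at most $e^{-2(r-r_0)^2/n}$. Thus, for any constant $c_0$ and all large $n$,
$$P(\mathcal E)\ge n^{-c_0}\quad\Longrightarrow\quad P(\text{near some point of }\mathcal E)\ge1-\zeta.\tag{5}$$

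We also use the following fact. If a random variable $\alpha$ satisfies $E[2^{-\alpha}]\le1$, then its positive part satisfies
$$E[\alpha^+]\le E[\alpha]+1.\tag{6}$$
This holds because $\alpha^+-\alpha\le2^{-\alpha}$.

### A. Proof of Theorem 3

For a partition $I_1,\dots,I_L$ of the coordinates, $x_{(b)}$ denotes the part of $x^n$ in $I_b$, and $x_{-b}$ denotes the rest. Empty sub-blocks are allowed.

**1) Choosing the sub-blocks.** The first lemma is a variant of the pinning argument of [14]–[16].

**Lemma 5.** *For every $\delta>0$ there is a number $L_0=L_0(\delta,|\mathcal X|)$ with the following property. For every $n$ and $Q$, there are a set $I_0$ of coordinates and a partition of all $n$ coordinates into $L\le L_0$ sub-blocks such that, with $J=X_{I_0}$,*
$$|I_0|\log|\mathcal X|+\sum_{b=1}^L\Big[\sum_{i\in I_b}H(X_i|J,Z_{-b})-H(X_{(b)}|J,Z_{-b})\Big]\le\delta n.\tag{7}$$

*Proof.* Observe each coordinate $j$ independently: see nothing with probability $a$, see $X_j$ with probability $s$, and otherwise see $Z_j$. The pattern of observations is known. Let $e(a,s)$ be the average over $i$ of the entropy of $X_i$ given the observations of all other coordinates. Then $0\le e\le\log|\mathcal X|$. Since $Z_j$ is useless once $X_j$ is seen, $e$ is nondecreasing in $a$ and nonincreasing in $s$.

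Take an integer $\ell\ge\max\{2,\,4\log|\mathcal X|/\delta\}$, and put
$$s_1=0,\quad s_{k+1}=s_k+\ell^{-k},\quad a_k=(1-s_k)\ell^{-k},\quad e_k=e(a_k,s_k).$$
Then $s_k\le2/\ell$. By telescoping, some $k\le\ell$ has $e_k-e_{k+1}\le(\log|\mathcal X|)/\ell$. Fix this $k$.

For each coordinate $i$, make three independent choices. Put it in $I_0$ with probability $s_k$, assign it uniformly to one of $L=\ell^k$ sub-blocks, and give it a uniform time $t_i\in[0,1]$. Expand $H(X_{(b)}|J,Z_{-b})$ by the chain rule in the order of these times. Coordinates in $I_0$ contribute zero, so the sum over $b$ in (7) has expectation
$$n(1-s_k)\int_0^1\big[e_k-e\big(a_k(1-t),\,s_k+a_kt\big)\big]\,dt.$$
The integrand lies in $[0,\log|\mathcal X|]$. For $t\le1-1/\ell$ we have $a_k(1-t)\ge a_{k+1}$ and $s_k+a_kt\le s_{k+1}$, so the integrand is then at most $e_k-e_{k+1}$.

The expectation is therefore at most $2n(\log|\mathcal X|)/\ell$. The same bound holds for $E|I_0|\log|\mathcal X|$. Hence some realization satisfies (7), with $L_0=\ell^\ell$. ∎

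**2) A dictionary for one sub-block.** Join two input letters by an edge if they can produce a common output of $V$. Call a distribution on $\mathcal X$ *$\kappa$-connected* if its support is connected in this graph and all its nonzero probabilities are at least $\kappa$.

For such an input distribution, no nonconstant function of $X$ is also a function of $Z$. The maximal correlation of $(X,Z)$ is therefore less than one [17]. It is continuous among distributions with a fixed support. By compactness, there is $\rho=\rho(\kappa)\in(0,1)$ that bounds it for all $(\kappa/2)$-connected distributions.

**Lemma 6.** *Let $m\le n$, $n\ge|\mathcal X|$, $a\ge0$ and $\eta,\xi\in(0,1]$, and let $\Lambda$ be a positive integer. Put*
$$d=\left\lceil\frac{a+2|\mathcal X|+\log(1/\eta)}{\log(1/\rho)}\right\rceil,\qquad D=\xi^{-d}(1+\xi|\mathcal Z|)^m.$$
*There is a set $\mathcal G$ of real functions on $\mathcal Z^m$, each of norm at most 2, with*
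$$\log|\mathcal G|\le\Lambda\big[n|\mathcal X|\log(n+1)+D\log(1+4/\eta)\big],$$
*that has the following property. Let $\mu$ be a measure on $\mathcal X^m$ of mass at most one. Suppose that*
$$\mu\le2^a\sum_{l=1}^\Lambda w_lq_l,\qquad w_l\ge0,\qquad\sum_lw_l\le1,$$
*where each $q_l$ is a product of $\kappa$-connected distributions. Then $\|\mu V^m-g\|_1\le2\eta$ for some $g\in\mathcal G$.*

*Proof.* Replace each factor $p$ of $q_l$ by the distribution proportional to $\lceil np(x)\rceil$, and call the resulting product $\hat q_l$. Its factors are $(\kappa/2)$-connected, and
$$q_l\le(1+|\mathcal X|/n)^m\hat q_l\le2^{2|\mathcal X|}\hat q_l.$$
There are at most $(n+1)^{n|\mathcal X|}$ such products.

We can now write $\mu=\sum_l\varphi_l\hat q_l$ with $0\le\varphi_l\le2^{a+2|\mathcal X|}w_l$. The density of $(\varphi_l\hat q_l)V^m$ with respect to $\hat q_lV^m$ is $E[\varphi_l(X^m)|Z^m]$, computed with $X^m\sim\hat q_l$.

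This conditional expectation is a tensor product of one-letter operators. Each operator fixes constants, maps mean-zero functions to mean-zero functions, and shrinks their $L^2$ norm by a factor of at most $\rho$. Expand the density in a product orthonormal basis built from one-letter bases that contain the constant function. The terms involving more than $d$ coordinates have combined $L^2$ norm, and hence $L^1$ norm, at most
$$\rho^d\,2^{a+2|\mathcal X|}w_l\le\eta w_l.$$
The other terms lie in a space of dimension at most $\sum_{k\le d}\binom mk|\mathcal Z|^k\le D$.

Thus $\mu V^m$ is within $\eta$ of a space of dimension at most $\Lambda D$ that depends only on $(\hat q_1,\dots,\hat q_\Lambda)$. The ball of radius 2 in this space has an $\eta$-net of size at most $(1+4/\eta)^{\Lambda D}$. Let $\mathcal G$ be the union of these nets. ∎

**3) Nested bins.** Let $\Omega_1,\dots,\Omega_L$ be finite sets with distributions $\nu_1,\dots,\nu_L$. In this step, $\|\cdot\|$ is the $L^1$ norm under the relevant $\nu_b$ or product of them.

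Let $\mathcal G_b$ be a nonempty finite set of functions $g:\Omega_b\to[0,K_b]$ with $\|g\|\le2$, where $K_b\ge1$. Fix $\eta\in(0,1]$. For a function $f$ on $\prod_b\Omega_b$, define
$$\Delta_b(f)=E_{z_{-b}}\min_{t\ge0,\ g\in\mathcal G_b}\big[\|f(\cdot,z_{-b})-tg\|+\eta t\big],$$
where $z_{-b}$ is drawn from $\prod_{b'\ne b}\nu_{b'}$. Define the bin sizes
$$N_b=\big\lceil16K_b\eta^{-2}\ln(20K_b|\mathcal G_b|^2/\eta)\big\rceil.$$

**Lemma 7.** *For every $\Phi>0$ there is a set $\mathcal N$ of nonnegative functions on $\prod_b\Omega_b$, with*
$$\log|\mathcal N|\le N_1\cdots N_L\Big[\log(1+\Phi/\eta)+\sum_b\log|\Omega_b|\Big],$$
*such that every $f$ with $0\le f\le\Phi$ is within $5^L\big(\eta+\sum_b\Delta_b(f)\big)$ of a member of $\mathcal N$.*

*Proof.* We use induction on $L$. For $L=0$, the function is a number, and we round it down to a multiple of $\eta$. Now let $L\ge1$, let $\mathcal N'$ be the set for the first $L-1$ factors, and write $K=K_L$ and $N=N_L$.

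*Bin construction.* Generate a bin of $N$ words $z^{(1)},\dots,z^{(N)}$ independently according to $\nu_L$. Let $\|\cdot\|_N$ denote the average absolute value over the bin. Call the bin *good* if
$$\|tg-t'g'\|\le\|tg-t'g'\|_N+\eta(t+t')\tag{8}$$
for all $g,g'\in\mathcal G_L$ and all $t,t'\ge0$.

By homogeneity it suffices to consider $t+t'=1$. Then $|tg-t'g'|$ is at most $K$ and has mean at most 2, so its second moment is at most $2K$. An average of $N$ i.i.d. nonnegative variables with second moment $v$ falls at least $u$ below its mean with probability at most $e^{-Nu^2/(2v)}$. For $u=\eta/2$, this is at most $e^{-N\eta^2/(16K)}$.

Apply this to all pairs $g,g'$ and to a grid of at most $10K/\eta$ values of $t$ with spacing at most $\eta/(8K)$. Moving $t$ to the grid changes each norm by at most $\eta/4$. By the union bound, the bin is good with probability at least $1/2$.

*Encoding.* For each word $z^{(k)}$, let $f_k\in\mathcal N'$ be a best approximation of the slice $f(\cdot,z^{(k)})$. Record the bin and $f_1,\dots,f_N$. Each word thus carries its own nested bins for the earlier sub-blocks.

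*Decoding.* For each $w\in\Omega_1\times\dots\times\Omega_{L-1}$, set $\hat f(w,\cdot)=\hat t\hat g$, where $\hat t\ge0$ and $\hat g\in\mathcal G_L$ minimize
$$\Psi_w(t,g)=\frac1N\sum_{k=1}^N|tg(z^{(k)})-f_k(w)|+\eta t.$$
Ties are broken by a fixed rule. Let $\mathcal N$ consist of the outputs for all possible records. Then $\log|\mathcal N|\le N(\log|\Omega_L|+\log|\mathcal N'|)$, which gives the stated size.

*Analysis of the error.* Let $(t_w,g_w)$ attain the minimum in $\Delta_L(f)$. For a good bin, (8) and the triangle inequality give
$$\|\hat t\hat g-t_wg_w\|\le\Psi_w(\hat t,\hat g)+\Psi_w(t_w,g_w)\le2\Psi_w(t_w,g_w).$$
Hence $\|f-\hat f\|\le\Delta_L(f)+2\bar\Psi$, where $\bar\Psi=E_w\Psi_w(t_w,g_w)$.

For $b<L$, the average of $\Delta_b$ over the slices of $f$ is $\Delta_b(f)$. By the induction hypothesis, the expectation of $\bar\Psi$ over the random bin is at most
$$\Delta_L(f)+5^{L-1}\Big(\eta+\sum_{b<L}\Delta_b(f)\Big).$$
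Good bins have probability at least $1/2$, so for some good bin $\bar\Psi$ is at most twice this value. For that bin,
$$\|f-\hat f\|\le5\Delta_L(f)+4\cdot5^{L-1}\Big(\eta+\sum_{b<L}\Delta_b(f)\Big),$$
which completes the induction. ∎

**4) Describing one piece of the input distribution.**

**Lemma 8.** *For all large $n$ there is a set $\mathcal P_n$ of distributions on $\mathcal Z^n$, with $\log|\mathcal P_n|\le2^{n(R+3\epsilon/4)}$, that has the following property. For every $(R,\epsilon)$-simple $Q$ there is a set $\mathcal A$ such that $Q(\mathcal A)\ge2^{-n\epsilon/8}$ and $Q(\cdot|\mathcal A)V^n$ is within $1/n$ of a member of $\mathcal P_n$.*

*Proof.* Put $c=\epsilon/(8R+4\epsilon)$. Choose positive constants in the following order.

1. Choose $\kappa\le1/(2|\mathcal X|)$ so that $\omega=h(\kappa|\mathcal X|)+\kappa|\mathcal X|\log|\mathcal X|\le\epsilon/10$. This fixes $\rho$.
2. Choose $\xi<1$ so that $\log(1+\xi|\mathcal Z|)\le\epsilon/10$.
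3. Choose $\delta\le\epsilon/10$ so that $\sqrt\delta\le c/4$ and $\sqrt\delta\,\log(1/\xi)/\log(1/\rho)\le\epsilon/10$.

Apply Lemma 5 with this $\delta$. Since $L\le L_0$, all the asymptotic estimates below are uniform in $Q$. Put
$$\beta=(n+|\mathcal Z|)^{2r},\qquad\eta=2^{-n^{3/4}}.$$
Both $\beta$ and $1/\eta$ are $2^{o(n)}$, and $\eta\beta$ decays faster than any power of $1/n$. Each output sequence or subsequence is near at most $\beta$ sequences.

*The auxiliary variable.* For $i\in I_b$, let $p_i$ be the conditional distribution of $X_i$ given $(J,Z_{-b})$. Use it to partition $\mathcal X$ into *classes*. Letters with $p_i(x)<\kappa$ form singleton classes. The remaining letters are divided into the connected components of the graph they induce.

Let $\Gamma_i$ be the class of $X_i$. Conditioning $p_i$ on any class of positive probability gives a $\kappa$-connected distribution. Different components have disjoint output sets, so Fano's inequality gives
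$$H(\Gamma_i|Z_i,J,Z_{-b})\le\omega.\tag{9}$$

Let $U_i=(J,Z_{-b},\Gamma_i)$. Let $\tau$ be an independent uniform time index, and put $U=(\tau,U_\tau)$ and $(X,Y,Z)=(X_\tau,Y_\tau,Z_\tau)$. The variable $U_i$ is a function of $X^n$ and of outputs at other times, so $U-X-(Y,Z)$ is a Markov chain. Furthermore,
$$H(Y^n|Z^n)\le H(J)+\sum_b\sum_{i\in I_b}H(Y_i|Z_i,J,Z_{-b})\le n\big[\delta+H(Y|Z,U)+\omega\big].$$
Thus (4) holds. Since $Q$ is simple,
$$I(U;Z)\le R.\tag{10}$$

*Three costs.* Let $\nu$ be the distribution proportional to $\lfloor nP_Z(z)\rfloor+1$. We also write $\nu$ for its products. Each letter has probability at least $1/(n+|\mathcal Z|)$, and $E[-\log\nu(Z^n)]\le nH(Z)+2|\mathcal Z|$. Define
$$\alpha_b=\log\frac{P(X_{(b)}|J,Z_{-b})}{\prod_{i\in I_b}p_i(X_i)},\qquad
\sigma_b=\log\frac{P(Z_{(b)}|J,Z_{-b})}{\nu(Z_{(b)})},\qquad
\gamma_b=-\sum_{i\in I_b}\log p_i(\Gamma_i).$$
By (7), $E\sum_b\alpha_b\le\delta n$. For the other two costs,
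$$\begin{aligned}
E\sum_b(\sigma_b+\gamma_b)
&\le nH(Z)+2|\mathcal Z|-\sum_bH(Z_{(b)}|J,Z_{-b})+\sum_b\sum_{i\in I_b}H(\Gamma_i|J,Z_{-b})\\
&\overset{(a)}\le nH(Z)+2|\mathcal Z|+\delta n-\sum_b\sum_{i\in I_b}\big[H(Z_i|J,Z_{-b})-H(\Gamma_i|J,Z_{-b})\big]\\
&\overset{(b)}\le n\big[H(Z)-H(Z|U)+\delta+\omega\big]+2|\mathcal Z|\\
&\overset{(c)}\le n(R+\epsilon/5)+2|\mathcal Z|,
\end{aligned}$$
where

- (a) holds because each bracket in (7) is a divergence from the product of the marginals, which the channel cannot increase;
- (b) follows from (9);
- (c) follows from (10).

Let $A_b=\lceil\alpha_b^+\rceil$, $B_b=\lceil\sigma_b^+\rceil$ and $G_b=\lceil\gamma_b\rceil$. Call this list of $3L$ integers the *profile*. Consider the conditions
$$\sum_bA_b\le\sqrt\delta\,n,\qquad\sum_b(B_b+G_b)\le n(R+\epsilon/2),\tag{11}$$
$$\sum_{\tilde z\text{ near }Z_{-b}}P(X_{(b)},\tilde z\,|J)\le n\beta\,P(X_{(b)},Z_{-b}|J)\quad\text{for all }b,\tag{12}$$
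$$\sum_{\tilde z\text{ near }Z^n}P(\tilde z\,|J)\le n\beta\,P(Z^n|J).\tag{13}$$

Inequality (6) applies to $\alpha_b$ and $\sigma_b$. For large $n$, Markov's inequality shows that the two parts of (11) fail with probabilities at most $2\sqrt\delta\le c/2$ and $(R+\epsilon/4)/(R+\epsilon/2)=1-2c$, respectively.

In (12) and (13), the ratio of the sum to the probability on the right has expectation at most $\beta$. Each of these $L+1$ conditions therefore fails with probability at most $1/n$. Consequently, (11)–(13) hold together with probability at least $c$.

*Choosing the piece.* Let $\mathcal A_0$ be the set of inputs in the support of $Q$ for which (11)–(13) hold with conditional probability at least $c/2$. Then $Q(\mathcal A_0)\ge c/2$. Since $J$ has at most $2^{\delta n}$ values, some value $j$ satisfies
$$Q(J=j)\ge(c/4)2^{-\delta n},\qquad Q(\mathcal A_0|J=j)\ge c/4.$$

Only polynomially many profiles satisfy (11). For each input in $\mathcal A_0$ with $J=j$, take its most likely profile on the event (11)–(13). Group these inputs by that profile, and let $\mathcal A$ be the most probable group. From now on, $(A_b,B_b,G_b)_b$ denotes the profile of this group, and $P$ denotes probability given $J=j$.

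For $x\in\mathcal A$, let $\mathcal E_x$ be the set of possible outputs that give this profile and satisfy (11)–(13). For some constant $c_0$,
$$P(\mathcal A)\ge n^{-c_0},\qquad V^n(\mathcal E_x|x)\ge n^{-c_0}\quad\text{for all }x\in\mathcal A.$$
In particular, $Q(\mathcal A)\ge2^{-n\epsilon/8}$ for large $n$.

Call $(x,z)$ *regular* if $x\in\mathcal A$ and $z$ is near some $z'\in\mathcal E_x$. By (5),
$$P\big(X^n\in\mathcal A,\ (X^n,Z^n)\text{ is not regular}\big)\le\zeta.\tag{14}$$
We will approximate $F(z)=P(X^n\in\mathcal A,\,Z^n=z)$.

*Approximation along one sub-block.* Fix $b$, and let
$$\theta(z_{-b})=\sum_{z'_{-b}\text{ near }z_{-b}}P(z'_{-b}).$$
Then $\theta(z_{-b})\ge P(z_{-b})$ and $\sum_{z_{-b}}\theta(z_{-b})\le\beta$.

Let $(x,z)$ be regular, with corresponding $z'$. Conditions (12) and (13), applied at $(x,z')$, give
$$P(x_{(b)},z_{-b})\le n\beta\,2^{A_b}P(z'_{-b})\prod_{i\in I_b}p_i(x_i|j,z'_{-b}),\tag{15}$$
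$$F(z)\le P(z)\le n\beta\,2^{B_b}P(z'_{-b})\,\nu(z'_{(b)})\le K_b\,\theta(z_{-b})\,\nu(z_{(b)}),\tag{16}$$
where $K_b=n\beta^22^{B_b}$. Moreover, the sequence of classes of $x_{(b)}$ has probability at least $2^{-G_b}$ under the product distribution in (15).

Fix $z_{-b}$ with $\theta=\theta(z_{-b})>0$; for the other values, $F(\cdot,z_{-b})=0$. Define
$$\mu(x_{(b)})=P(\mathcal A,x_{(b)},z_{-b})/\theta$$
if $(x_{(b)},z_{-b})$ extends to a regular pair, and $\mu(x_{(b)})=0$ otherwise. This measure has mass at most one.

Split each product in (15) according to its sequence of classes, and keep only the class sequences of probability at least $2^{-G_b}$. Sum over all $z'_{-b}$ near $z_{-b}$. The weights $P(z'_{-b})/\theta$ add up to one, so $\mu$ satisfies the hypothesis of Lemma 6 with
$$m=|I_b|,\qquad a=A_b+\log(n\beta),\qquad\Lambda=\beta\,2^{G_b}.$$
The resulting dictionary does not depend on $z_{-b}$. Let $g_{z_{-b}}$ be a member that approximates $\mu V^m$. By (14),
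$$\sum_{z_{-b}}\big\|F(\cdot,z_{-b})-\theta(z_{-b})g_{z_{-b}}\big\|_1\le\zeta+2\eta\beta.$$

Replace each dictionary function $g$ by $\min\{g^+/\nu,\,K_b\}$, and call the new dictionary $\mathcal G_b$. Clipping to an interval does not increase distances. By (14) and (16), clipping $F$ at $K_b\theta\nu$ removes mass at most $\zeta$. Hence, for $f=F/\nu$, the choice $t=\theta(z_{-b})/\nu(z_{-b})$ gives
$$\Delta_b(f)\le2\zeta+3\eta\beta.$$

*Counting the descriptions.* Apply Lemma 7 with $\Omega_b=\mathcal Z^{I_b}$ and $\Phi=(n+|\mathcal Z|)^n$. It provides $\hat f\in\mathcal N$ with
$$\|F-\hat f\nu\|_1\le5^L\big[\eta+L(2\zeta+3\eta\beta)\big].$$
The right side decays faster than any power of $1/n$, while $\|F\|_1\ge n^{-c_0}$. After normalization, $\hat f\nu$ is therefore within $1/n$ of $Q(\cdot|\mathcal A)V^n$.

Let $D_b$ be the value of $D$ in Lemma 6 for sub-block $b$. By (11),
$$\sum_b\log D_b\le n\log(1+\xi|\mathcal Z|)+\frac{\log(1/\xi)}{\log(1/\rho)}\sqrt\delta\,n+o(n)\le n\epsilon/5+o(n).$$
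The bin sizes satisfy $\log N_b\le B_b+G_b+\log D_b+o(n)$. It follows that
$$\log|\mathcal N|\le2^{n(R+7\epsilon/10)+o(n)}.$$

The set $\mathcal N$ depends on $Q$ only through the partition, the profile and $\nu$. These have $2^{O(n)}$ possible values. Let $\mathcal P_n$ consist of the normalizations of all the nonzero measures $\hat f\nu$, over all these values. ∎

**5) Completing the proof.** Let $Q$ satisfy the hypothesis of Theorem 3. As long as the set of remaining inputs has probability at least $1/n$, condition $Q$ on it, apply Lemma 8, and remove the resulting piece. Each step removes at least a fraction $2^{-n\epsilon/8}$ of the remaining mass. The process therefore ends within $k=\lceil2^{n\epsilon/8}\ln n\rceil+1$ steps.

Discard the remainder, replace the output distribution of each piece by its approximation in $\mathcal P_n$, and round each weight down to a multiple of $1/(nk)$. Each of these three operations costs at most $1/n$ in norm. The set $\mathcal M_n$ of all possible results satisfies
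$$\log|\mathcal M_n|\le k\big[\log|\mathcal P_n|+\log(nk+1)\big]\le2^{n(R+\epsilon)}$$
for large $n$. ∎

### B. Proof of Achievability for Theorem 1

We use the tag construction of [3], in which each ID message has its own binning of the keys.

**Lemma 9.** *Let $\pi$ be a measure of mass at most one on a finite set of keys, with $\pi(k)\le2^{-nR_0}$ for every $k$. Let $0<R<R_0$. For large $n$ there are $\lceil2^{2^{nR}}\rceil$ maps $\phi_m$ from the keys to $\{1,\dots,n\}$, any two of which agree on a set of $\pi$-measure at most $2/n$.*

*Proof.* Choose all values independently and uniformly. Since $\sum_k\pi(k)^2\le2^{-nR_0}$, Hoeffding's inequality shows that a given pair fails with probability at most $\exp(-2\cdot2^{nR_0}/n^2)$. A union bound over the pairs completes the proof. ∎

*Code construction.* Fix $P_{U,X}$. Superposition coding [19, Ch. 5] sends independent uniform keys $K_Z$ and $K_Y$ at rates arbitrarily close to $I(U;Z)$ and $I(X;Y|U)$. With probability tending to one, Decoder Z recovers $K_Z$ and Decoder Y recovers both keys. Apply Lemma 9 to $K_Z$ to obtain maps $\phi_{m_Z}$, and to $(K_Z,K_Y)$ to obtain maps $\phi'_{m_Y}$.

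*Encoding.* Send the keys. Then send the tags $\phi_{m_Z}(K_Z)$ and $\phi'_{m_Y}(K_Z,K_Y)$, using $\lceil\sqrt n\rceil$ further channel uses for each. A decoder with a positive ID rate has a channel of positive capacity, so it receives its tag with vanishing maximal error. A decoder with rate zero always accepts.

*Decoding.* To test a message, a decoder applies that message's map to its decoded key. It accepts if the result equals the received tag.

*Analysis of the probability of error.* The keys are independent of the messages. For every message pair, each error probability is therefore at most $2/n+o(1)$. The extra channel uses do not affect the limiting rates, so the capacity region contains (1). ∎

### C. Converse Proof of Theorem 1

We prove the bound (2) for an arbitrary BC. First we need a form of the resolvability argument of [4].

**Lemma 10.** *Let $R'\ge0$ and $\epsilon>0$. For a distribution $Q$, let*
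$$\mathcal B=\{x:Q(x)>0,\ D(W^n(\cdot|x)\,\|\,QW^n)\le nR'\}.$$
*If $Q(\mathcal B)>0$, then $Q(\cdot|\mathcal B)W^n$ is within $o(1)$ of an average of $N=\lceil2^{n(R'+\epsilon/2)}\rceil$ distributions of the form $W^n(\cdot|x)$. The $o(1)$ term is uniform in $Q$.*

*Proof.* Let $P=QW^n$ and $x\in\mathcal B$. By (6) and Markov's inequality, the set of $y'$ with
$$0<W^n(y'|x)\le2^{n(R'+\epsilon/4)}P(y')$$
has probability bounded away from zero under $W^n(\cdot|x)$. Let $W'(\cdot|x)$ be the restriction of $W^n(\cdot|x)$ to the sequences near this set. By (5), the restriction loses mass at most $\zeta$.

Let $w$ be the smallest positive entry of $W$. Then $W'(y|x)\le\Theta(y)$, where
$$\Theta(y)=w^{-r}2^{n(R'+\epsilon/4)}\sum_{y'\text{ near }y}P(y'),\qquad\|\Theta\|_1\le2^{n(R'+\epsilon/4)+o(n)}.$$
Draw $x_1,\dots,x_N$ independently from $\bar Q=Q(\cdot|\mathcal B)$. Bounding the variance at each $y$ and applying the Cauchy–Schwarz inequality gives
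$$E\Big\|\frac1N\sum_kW'(\cdot|x_k)-\bar QW'\Big\|_1\le\sum_y\sqrt{\frac{\Theta(y)\,\bar QW'(y)}N}\le\sqrt{\frac{\|\Theta\|_1}N}\to0.$$
Restoring $W^n$ adds at most $2\zeta$. ∎

We also use the following *separation property*. Consider an ID code for one decoder, whose two maximal errors sum to at most $\lambda$. Condition each input distribution on a set of probability at least $\lambda+\gamma$. Under any two different messages, the conditional probabilities of the first message's acceptance set differ by at least
$$1-\frac{\lambda}{\lambda+\gamma}\ge\gamma.$$
The conditional output distributions are therefore at least $2\gamma$ apart in norm.

Now suppose that, for some $\gamma>0$, there are $(R_Z,R_Y,n)$ codes with $\lambda_Y+\lambda_Z\le1-2\gamma$ for arbitrarily large $n$. Fix $\epsilon>0$.

*Step 1: For each $m_Z$, find an input that is informative to Decoder Y.* Suppose that $R_Y>\epsilon$, and put $R'=R_Y-\epsilon$. Fix $m_Z$. For each $Q=Q_{m_Z,m_Y}$, define $\mathcal B$ as in Lemma 10.

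It cannot be that $Q(\mathcal B)\ge\lambda_Y+\gamma$ for every $m_Y$. If it were, the separation property would force the approximations in Lemma 10 to be distinct. But there are at most $|\mathcal X|^{nN}<2^{2^{nR_Y}}$ of them.

Hence some $m_Y$ has
$$Q(\mathcal B^c)\ge1-\lambda_Y-\gamma\ge\lambda_Z+\gamma.$$
For this choice, put $Q^*_{m_Z}=Q(\cdot|\mathcal B^c)$.

Let $Q'$ be obtained by conditioning $Q^*_{m_Z}$ on any set of probability at least $1/n$. Then $Q'\le(n/\gamma)Q$. Under $Q'$,
$$\begin{aligned}
I(X^n;Y^n)&=E\,D\big(W^n(\cdot|X^n)\,\|\,QW^n\big)-D(Q'W^n\|QW^n)\\
&\ge nR'-\log(n/\gamma)\ \ge\ n(R_Y-2\epsilon).
\end{aligned}\tag{17}$$
If $R_Y\le\epsilon$, take $Q^*_{m_Z}=Q_{m_Z,m_Y}$ for any $m_Y$. The final bound in (17) is then trivial.

*Step 2: Count the outputs at Decoder Z.* Suppose that $R_Z>2\epsilon$. The error $\lambda_Z$ is a maximum over $m_Y$, so it applies to the choices made in Step 1. By the separation property, the distributions $Q^*_{m_Z}V^n$ are pairwise at least $2\gamma$ apart.

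There are at least $2^{2^{nR_Z}}$ of them. They cannot all be within $3/n$ of the set $\mathcal M_n$ of Theorem 3 for $R=R_Z-2\epsilon$. Therefore some $Q'$ as in Step 1 is not $(R_Z-2\epsilon,\epsilon)$-simple. For this $Q'$, there is a pair $(U,X)$ that satisfies (4) and
$$I(U;Z)>R_Z-2\epsilon.$$
To bound $R_Y$, we compute under $Q'$:
$$\begin{aligned}
n(R_Y-2\epsilon)&\overset{(a)}\le I(X^n;Y^n,Z^n)\\
&\overset{(b)}=H(Z^n)+H(Y^n|Z^n)-nH(Y,Z|X)\\
&\overset{(c)}\le n\big[H(Z)+H(Y|Z,U)+\epsilon-H(Y,Z|X)\big]\\
&\overset{(d)}=n\big[I(U;Z)+I(X;Y,Z|U)+\epsilon\big],
\end{aligned}$$
where

- (a) follows from (17);
- (b) holds because the channel is memoryless and $P_X$ is the average input marginal;
- (c) follows from (4) and the subadditivity and concavity of entropy;
- (d) follows from the Markov chain $U-X-(Y,Z)$.

By (17), we also have $R_Y-2\epsilon\le I(X;Y)$.

If $R_Z\le2\epsilon$, take $U$ constant and let $P_X$ be the average marginal of any $Q^*_{m_Z}$. Then (17) again gives $R_Y-2\epsilon\le I(X;Y)$.

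In both cases, (2) holds to within $3\epsilon$. Since $\epsilon$ is arbitrary, $(R_Z,R_Y)$ lies in the closure of the region (2). For a degraded BC we have $I(X;Y,Z|U)=I(X;Y|U)$, which gives (1). ∎

### D. Proof of Achievability for Theorem 2

The key is generated as in [12]. Fix $U-S-T$, and note that $I(U;S)-I(U;T)=I(U;S|T)$. We may assume that $I(U;S|T)<C$. Indeed, independently erasing $U$ with a small probability scales $I(U;S|T)$ and $I(U;T)$ by the same factor. Let $\epsilon>0$ be small.

*Code construction.* Use a Wyner–Ziv code [19, Sec. 11.3] with $2^{n(I(U;S)+\epsilon)}$ words divided among $2^{n(I(U;S|T)+2\epsilon)}$ bins. With probability tending to one, the encoder finds a word jointly typical with $S^n$, and the decoder recovers its index from $T^n$ and the bin number. For a sufficiently small typicality parameter, any fixed word is jointly typical with $S^n$ with probability at most $2^{-n(I(U;S)-\epsilon)}$.

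*Encoding and decoding.* The encoder also draws $\lceil n(C-I(U;S|T)-3\epsilon)\rceil$ uniform bits. The key consists of these bits and the index of the word. On the event that a typical word is found, each key has probability at most
$$2^{-n(I(U;T)+C-4\epsilon)}.$$
Apply Lemma 9 to this measure on keys. The encoder sends the bin number, the random bits and the tag. Their total rate is $C-\epsilon+o(1)$, so a channel code delivers them with vanishing maximal error. The decoder recovers the key and checks the tag.

Both error probabilities vanish at every rate below $I(U;T)+C-4\epsilon$. ∎

### E. Converse Proof of Theorem 2

Suppose that there are $(R,n)$ codes with $R>0$ and $P_e^{(n)}\le1-\gamma$ for arbitrarily large $n$. Fix $\epsilon\in(0,R/2)$.

Apply Theorem 3 to the BC with input $(S,X)$, with $(T,Z)$ in the role of $Z$ and $S$ in the role of $Y$. Message $m$ induces the input distribution $P_S^n(s^n)Q_m(x^n|s^n)$. The resulting distributions of $(T^n,Z^n)$ are pairwise at least $2\gamma$ apart.

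As in Step 2 above, some message's input distribution, conditioned on a set of probability at least $1/n$, is not $(R-2\epsilon,\epsilon)$-simple. Call this conditional distribution $Q'$. All quantities below are computed under $Q'$ or its average marginal. There is a variable $U$, with $U-(S,X)-(T,Z)$, such that
$$I(U;T,Z)>R-2\epsilon,\qquad H(S|T,Z,U)\ge\frac1nH(S^n|T^n,Z^n)-\epsilon.\tag{18}$$
In particular, $U-S-T$ is a Markov chain.

Let $P'_S$ be the average marginal of $S^n$ under $Q'$. Since $Q'_{S^n}\le nP_S^n$,
$$\log n\ge D(Q'_{S^n}\|P_S^n)=\big[nH(S)-H(S^n)\big]+nD(P'_S\|P_S).$$
Both terms on the right are nonnegative. Thus $P'_S\to P_S$, and
$$H(S^n|T^n)=H(S^n)+nH(T|S)-H(T^n)\ge nH(S|T)-\log n.$$
Also, $I(S^n;Z^n|T^n)\le I(X^n;Z^n)\le nC$. For large $n$, the second part of (18) therefore gives
$$I(U;S|T)\le H(S|T)-H(S|T,Z,U)\le C+2\epsilon.\tag{19}$$
Since $(U,T)-X-Z$ is a Markov chain, the first part of (18) gives
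$$R-2\epsilon<I(U;T)+I(U;Z|T)\le I(U;T)+C.\tag{20}$$

By the support lemma [19, App. C], we may take $|\mathcal U|\le|\mathcal S|+1$ while preserving $P'_S$, $I(U;S)$ and $I(U;T)$. Let $n\to\infty$ and then $\epsilon\to0$, passing to convergent subsequences of $P_{U,S}$. The limit has marginal $P_S$. By (19) it satisfies the constraint in (3), and by (20) we have $R\le C_{\rm ID}$. ∎
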